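\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}[1]{\bigskip \noindent \emph{#1}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Finite quotients of braid groups by counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Chudnovsky--Kordek--Li--Partin for finite quotients of the braid group and of its commutator subgroup. The proof uses only the defining relations and a count of cosets. It yields the larger bounds $(n-1)!$ and $(n-3)!$, where $n$ is the number of strands.
\end{abstract}

\maketitle

\section{Introduction}

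The braid group $B_n$ has generators $\sigma_1,\ldots,\sigma_{n-1}$ and defining relations
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}
\qquad\text{and}\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad\text{for } |i-j|\geq 2.
\]
We write $B_n'$ for its commutator subgroup. A homomorphism $B_n\to G$ is called cyclic if it factors through $\Z$, or equivalently if it takes the same value on all of the $\sigma_i$.

Chudnovsky--Kordek--Li--Partin~\cite{cklp} showed that a finite group must be large if it receives a non-cyclic homomorphism from $B_n$ or a non-trivial one from $B_n'$. Their two main theorems, both stated for $n\geq 5$, bound $|G|$ by the right-hand quantities below. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main1}
Suppose that $n\geq 3$ and that $f\colon B_n\to G$ is a non-cyclic homomorphism to a finite group. Then
\[
|G|\ \geq\ (n-1)!\ \geq\ 2^{\floor{n/2}-1}\left(\floor{n/2}\right)!
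\]
\end{theorem}

\begin{theorem}\label{thm:main2}
Suppose that $n\geq 5$ and that $f\colon B_n'\to G$ is a non-trivial homomorphism to a finite group. Then
\[
|G|\ \geq\ (n-3)!\ \geq\ 2^{\floor{n/2}-2}\left(\floor{n/2}-1\right)!
\]
\end{theorem}

The idea is to adjoin the images of $\sigma_1,\ldots,\sigma_{n-2}$ one at a time. The $k$th of these moves at least two cosets of the subgroup generated by its predecessors and fixes at least $k-1$ others. Adjoining it therefore multiplies the order by at least $k+1$. This gives Theorem~\ref{thm:main1}, and Theorem~\ref{thm:main2} follows from the case of $n-2$ strands.

\p{Prior results} The proof in~\cite{cklp} uses the totally symmetric sets of Kordek and Margalit. Its main step is an analysis of the relations that can hold in the abelian group generated by such a set. Caplinger--Kordek~\cite{ck} and Scherich--Verberne~\cite{sv} improved the bound for $B_n$ by developing that method.

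Kolay~\cite{kolay} then proved the optimal bound $|G|\geq n!$ for $n\geq 5$. His argument, also presented by Caplinger--Margalit~\cite{cm}, is the simplest earlier proof that we know. He first shows that the $\binom n2$ Birman--Ko--Lee generators have distinct images, using either arcs in the punctured disk or a case analysis of their endpoints. He then applies the orbit--stabilizer theorem and inducts from $n-2$ to $n$, passing to a quotient by the center and treating $n=6$ separately. For the bound of~\cite{cklp} the induction can be shortened, but it still rests on the first step. Kolay~\cite{kolaycomm} also obtained the optimal bound $n!/2$ for $B_n'$, by a second induction whose base cases come from the computer-assisted work~\cite{ck}.

Thus the inequalities above are known, and what we offer is the proof. It needs no family of conjugates with distinct images, no topology, and no special cases, and it relies on no outside result about braid groups.

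Several ingredients are classical. Identity~\eqref{eq:shift}, Lemma~\ref{lem:adjacent}, and the use of powers of $\sigma_1\cdots\sigma_k$ to study homomorphisms go back to Artin~\cite{artin} and Lin~\cite{lin}. Our tower of subgroups is the one traditionally used to bound the order of a Coxeter group of type $A$ from above. The map $B_{n-2}\to B_n'$ in the proof of Theorem~\ref{thm:main2} is standard (see~\cite{lin}). The normal closure argument that ends that proof is the one in~\cite[Lemma 2]{kolaycomm}, and the same way of adjusting a conjugating element appears in~\cite{cklp}.

\subsection*{Overview}
Section~\ref{sec:tower} records two consequences of the braid relations and then carries out the coset count, Proposition~\ref{prop:index}. Section~\ref{sec:proofs} deduces both theorems and closes with a remark on the optimal bound.

\section{A tower of subgroups}\label{sec:tower}

Throughout this section $n\geq 3$ and $f\colon B_n\to G$ is a homomorphism to an arbitrary group. Let $G_0$ be the trivial subgroup, and for $1\leq k\leq n-1$ put
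\[
s_k=f(\sigma_k),\qquad G_k=\langle s_1,\ldots,s_k\rangle,\qquad d_k=s_1s_2\cdots s_k.
\]

\p{Shifting the generators} Conjugation by $d_k$ raises indices by one:
\begin{equation}\label{eq:shift}
d_ks_id_k^{-1}=s_{i+1}\qquad\text{for } 1\leq i<k.
\end{equation}
Indeed, the defining relations give
\[
d_ks_i=s_1\cdots s_{i-1}(s_is_{i+1}s_i)s_{i+2}\cdots s_k
=s_1\cdots s_{i-1}(s_{i+1}s_is_{i+1})s_{i+2}\cdots s_k=s_{i+1}d_k.
\]

\begin{lemma}\label{lem:adjacent}
If $s_k$ commutes with $s_{k+1}$ for some $1\leq k\leq n-2$, then $f$ is cyclic.
\end{lemma}

\begin{proof}
For commuting elements, the relation $s_ks_{k+1}s_k=s_{k+1}s_ks_{k+1}$ reduces to $s_k=s_{k+1}$. By~\eqref{eq:shift}, every pair $(s_i,s_{i+1})$ is conjugate to $(s_k,s_{k+1})$ by a power of $d_{n-1}$. Hence all of the $s_i$ are equal.
\end{proof}

\p{Counting cosets} The following estimate is the source of the factorial in both theorems.

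\begin{proposition}\label{prop:index}
If $f$ is not cyclic, then $[G_k:G_{k-1}]\geq k+1$ for $1\leq k\leq n-2$.
\end{proposition}

Equality holds for the standard projection of $B_n$ onto the symmetric group $S_n$. The range of $k$ cannot be enlarged in general, since the surjection $B_4\to S_4\to S_3$ has $G_3=G_2$.

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Write $H=G_{k-1}$ and $d=d_k$, and let $s_k$ act on the set of cosets $G_k/H$ by left multiplication.

Every element of $H$ commutes with $s_{k+1}$, while $s_k$ does not, by Lemma~\ref{lem:adjacent}. Hence $s_k\notin H$. So $H$ and $s_kH$ are two distinct cosets, and $s_k$ moves both of them.

On the other hand, \eqref{eq:shift} gives
\[
d^{-j}s_kd^{j}=s_{k-j}\in H\qquad\text{for } 0<j<k,
\]
which says that $s_k$ fixes $d^jH$. As $s_k$ moves $H$, it follows that $d^j\notin H$ for $0<j<k$. The fixed cosets $dH,d^2H,\ldots,d^{k-1}H$ are therefore distinct. Altogether we have found $2+(k-1)=k+1$ cosets.
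\end{proof}

\section{The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

For the first theorem it only remains to multiply the indices.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Proposition~\ref{prop:index},
\[
|G|\geq |G_{n-2}|=\prod_{k=1}^{n-2}[G_k:G_{k-1}]\geq (n-1)!.
\]
For the second inequality, put $m=\floor{n/2}$. Then
\[
(n-1)!\geq(2m-1)!=\prod_{i=2}^{m}(2i-2)(2i-1)\geq\prod_{i=2}^{m}2i=2^{m-1}m!.\qedhere
\]
\end{proof}

The second theorem reduces to the first.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Put $t=\sigma_{n-1}$. The braid relations force all of the $\sigma_i$ to have the same image in $B_n/B_n'$. Hence $\sigma_it^{-1}\in B_n'$ for all $i$, and $B_n=B_n'\langle t\rangle$. Since $t$ commutes with $\sigma_1,\ldots,\sigma_{n-3}$, there is a homomorphism
\[
\iota\colon B_{n-2}\to B_n',\qquad \iota(\sigma_i)=\sigma_it^{-1}.
\]
It suffices to show that $f\circ\iota$ is not cyclic, for then Theorem~\ref{thm:main1}, with $n-2$ in place of $n$, gives both inequalities.

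Suppose that $f\circ\iota$ is cyclic. Then $\ker f$ contains $u=\iota(\sigma_1)\iota(\sigma_2)^{-1}=\sigma_1\sigma_2^{-1}$. As $n\geq 5$, the element $t$ commutes with $u$. Since $B_n=B_n'\langle t\rangle$, every $B_n$-conjugate of $u$ is therefore a $B_n'$-conjugate of $u$. So $\ker f$ contains the normal closure $N$ of $u$ in $B_n$. The images of $\sigma_1$ and $\sigma_2$ in $B_n/N$ are equal, so $B_n/N$ is cyclic by Lemma~\ref{lem:adjacent}. Thus $B_n'\subseteq N\subseteq\ker f$, contrary to the hypothesis that $f$ is non-trivial.
\end{proof}

\p{The optimal bound} This remark is not used above. Let $n\geq 5$ and let $f\colon B_n\to G$ be a non-cyclic surjection onto a finite group. The first step of Kolay's proof~\cite[Lemma 8]{kolay} shows that the conjugacy class of the $s_i$ in $G$ has at least $\binom n2$ elements. One application of this fact, together with Proposition~\ref{prop:index}, recovers his bound $|G|\geq n!$ with no separate argument for $n=6$.

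Indeed, let $r$ be the order of $s_1$. If $r\leq 2$, then $G$ is a non-cyclic quotient of $S_n$, and so $G\cong S_n$. If $r\geq 3$, then $|G_2|=r\,[G_2:G_1]$ is a product of two integers that are each at least $3$. It is not $9$, because $G_2$ is non-abelian by Lemma~\ref{lem:adjacent}. Hence $|G_2|\geq 12$, and Proposition~\ref{prop:index} gives $|G_{n-3}|\geq 2(n-2)!$. Since $G_{n-3}$ centralizes $s_{n-1}$, we obtain $|G|\geq\binom n2\cdot 2(n-2)!=n!$.

\begin{thebibliography}{9}

\bibitem{artin}
E.~Artin, \emph{Braids and permutations}, Ann. of Math. (2) \textbf{48} (1947), 643--649.

\bibitem{ck}
N.~Caplinger and K.~Kordek, \emph{Small quotients of braid groups}, arXiv:2009.10139.

\bibitem{cm}
N.~Caplinger and D.~Margalit, \emph{Totally symmetric sets}, arXiv:2401.13739.

\bibitem{cklp}
A.~Chudnovsky, K.~Kordek, Q.~Li, and C.~Partin, \emph{Finite quotients of braid groups}, Geom. Dedicata \textbf{207} (2020), 409--416; arXiv:1910.07177.

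\bibitem{kolay}
S.~Kolay, \emph{Smallest noncyclic quotients of braid and mapping class groups}, Geom. Topol. \textbf{27} (2023), no.~6. Numbering follows arXiv:2110.02162.

\bibitem{kolaycomm}
S.~Kolay, \emph{Smallest nontrivial quotients of the commutator subgroup of braid groups}, arXiv:2110.01782.

\bibitem{lin}
V.~Lin, \emph{Braids and permutations}, arXiv:math/0404528.

\bibitem{sv}
N.~Scherich and Y.~Verberne, \emph{Finite image homomorphisms of the braid group and its generalizations}, arXiv:2012.01378.

\end{thebibliography}

\end{document}
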